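# A SMOOTH TRIPLE INTERSECTION OF FIVEBRANES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three orthogonal M5-branes that meet pairwise along lines in $\mathbb E^6$ are the basic candidate for a brane theory soliton with no field theory counterpart. The special Lagrangian equations for a smooth version of this intersection have long been known. We prove that they have a solution: a connected, embedded special Lagrangian 3-fold asymptotic to the three branes, each counted once. We also determine its far field and its necks.

## 1. Preamble

A sigma-model lump survives the passage from field theory to the full theory of a brane, where it becomes a holomorphic curve. In flat space the curve $\zeta Z=c$ turns two intersecting membranes into one smooth membrane. Townsend's lectures [1] go on to look for solitons that belong to brane theory alone. His example is the array [2,3]

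$$
\begin{array}{lcccccc|cc}
M5:&1&2&3&-&-&-&7&8\\
M5:&-&-&3&4&5&-&7&8\\
M5:&-&2&-&4&-&6&7&8
\end{array}\tag{1}
$$

Without the common directions, these are three 3-planes in $\mathbb E^6$ that meet in pairs along the $X^2$, $X^3$ and $X^4$ axes. Write $\sigma=(X^1,X^2,X^3)$ and $\mathbf X=(X^4,X^5,X^6)$. It is shown in [1] that a single fivebrane $\mathbf X(\sigma)$ keeps the supersymmetries of the array when it solves the special Lagrangian (SLAG) equations [4]

$$\nabla\times\mathbf X=0,\qquad \nabla\cdot\mathbf X=\det\partial\mathbf X .\tag{2}$$

The existence of a smooth solution asymptotic to the three branes is mentioned there only as a possibility.

To my knowledge the question has stayed open. Karch, Lüst and Miemiec met it in lifting brane boxes to M-theory, and their explicit cycles are unions of products of a curve with a line [5]. Lambert [6] returned to the existence problem and smoothed any two branes of the array. He also studied three branes at angles $2\pi/3$, and argued that in that case a superpotential prevents all three from being joined at once.

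On the mathematical side, two SLAG planes in $\mathbb C^3$ can be joined by Lawlor's necks if they are transverse [7], and Joyce found examples asymptotic to two planes that share a line [8]. Gluing handles any number of planes crossing transversely in pairs [9]. Recent work concerns cycles asymptotic to a transverse pair [10] and tangent cones with singular lines [11,12]. None of these constructions produces (1), which has no continuous symmetry and whose three singular lines pass through one point.

We shall prove the following. Let $\rho$ denote the distance to the union of the three lines.

**Theorem.** *For every $c>0$ there is a connected, smooth, properly embedded SLAG 3-fold $L\subset\mathbb E^6$, without boundary, with these properties.*

*(A) As $R\to\infty$, $L/R$ converges to the three planes of (1), each with multiplicity one.*

*(B) Where $\rho$ exceeds a fixed constant, $L$ consists of three graphs, one over each plane, which are permuted by symmetries of $L$. Over the first plane, uniformly as $\rho\to\infty$,*

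$$\mathbf X=\frac{c}{|\sigma|}\left[\sigma_3\,\frac{(-\sigma_2,\sigma_1,0)}{\sigma_1^2+\sigma_2^2}+\sigma_2\,\frac{(-\sigma_3,0,\sigma_1)}{\sigma_1^2+\sigma_3^2}\right]+o(1/\rho).\tag{3}$$

*(C) Seen from a point that recedes to $\pm\infty$ along the $X^3$ axis, $L$ converges smoothly to the neck*

$$X^6=0,\qquad (X^2+iX^1)(X^4+iX^5)=\mp c .\tag{4}$$

*The other two lines are related to this one by symmetry.*

The plan is to solve a nonlinear equation on a polyhedral domain, reflect the solution, and control the boundary by minimal surface theory. This is the plan of Li's SLAG pair of pants [13] and of the work of Habibi Esfahani and Li [14]. Those constructions use convex potentials. Here convexity is not available, and there is a free boundary like that of the Monge–Ampère obstacle problem [15].

The first lecture sets up the reflections and the second constructs $L$ as a possibly singular cycle. The third locates its support and the fourth proves smoothness and the asymptotics. The epilogue returns to Derrick's theorem. It suffices to treat $c=2/\pi$, since dilations give the other values.

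## 2. Lecture 1: Branes and mirrors

To put the three branes on the same footing, set

$$(X^1,\dots,X^6)=(y_1,x_2,x_3,-x_1,y_2,y_3),\qquad z=x+iy\in\mathbb C^3,$$

and let $J$ be multiplication by $i$. The calibration of [1] becomes

$$\Phi={\rm Im}\,\Omega,\qquad \Omega=dz_1\wedge dz_2\wedge dz_3 .$$

The branes are $Q_1=\{x_1=y_2=y_3=0\}$ and its cyclic images $Q_2,Q_3$. They meet along the $x$-axes. We also need $Q_0=\{x=0\}$. We orient all four planes so that $\Phi$ calibrates them.

The planes $P_j=JQ_j$ will be called *mirrors*. For example, $P_0=\{y=0\}$ and $P_1=\{y_1=x_2=x_3=0\}$. The form $\Phi$ vanishes on each mirror. Let $r_j$ be the reflection that equals $+1$ on $P_j$ and $-1$ on $Q_j$, so that

$$r_0z=\bar z,\qquad r_1z=(\bar z_1,-\bar z_2,-\bar z_3).$$

These reflections generate a group $G\cong\mathbb Z_2^3$, with $g^*\Phi=\chi(g)\Phi$ and $\chi(r_j)=-1$. The group permutes the octants of each $Q_j$ simply transitively. The fixed sets of its non-trivial elements are the mirrors and the three complex axes.

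One eighth of $L$ will lie in the orthant

$$W=\{x_i\ge0,\ y_i\le0\}.$$

A superscript $+$ denotes intersection with $W$. An element of $G$ maps a point of $W$ into $W$ only if it fixes that point. The four monomials

$$x_1x_2x_3,\qquad x_1y_2y_3,\qquad y_1x_2y_3,\qquad y_1y_2x_3\tag{5}$$

are $G$-invariant, and hence non-negative on every image of $W$.

Let $N$ be the subset of $W$ on which all $x_iy_i$ vanish. The linear map $\xi=x+y$ takes $N$ bijectively to $\mathbb E^3$, with Lipschitz inverse, and so makes $N$ an oriented cycle. On an octant of $N$ spanned by $m$ of the $y$-directions, $\Omega=i^m\,{\rm vol}$. Orienting each $P_j^+$ as a part of $N$, we therefore have

$$N=\sum_{j=0}^3P_j^++Q_1^++Q_2^++Q_3^+-Q_0^+ .\tag{6}$$

Two pieces of linear algebra will be used often. First, $J$ exchanges the tangent and normal spaces of a Lagrangian plane. In particular, no such plane lies in a complex hyperplane. Second, if $\Pi$ is calibrated and $\top$ denotes projection onto it, then on $\Pi$

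$$a^\flat\wedge\iota_b\Phi=(a^\top\!\cdot b^\top)\,{\rm vol},\qquad d(\iota_V\Phi)=({\rm div}_\Pi V)\,{\rm vol}.\tag{7}$$

These hold because $\Phi$ is maximal on $\Pi$, so that $\iota_b\Phi$ vanishes there for normal $b$.

A *SLAG cycle* will mean an integer rectifiable current without boundary that is calibrated by $\Phi$. It is area minimizing, and we write $\|\Sigma\|$ for the mass measure of a current $\Sigma$. We use the following standard results [16].

- Integral cycles with locally bounded mass have convergent subsequences, and a 3-cycle in $\mathbb E^3$ is a constant multiple of $\mathbb E^3$.
- The mass ratios of a SLAG cycle are monotone. Hence tangent cones exist, supports converge when the cycles do, and a cycle of density one at infinity is a plane.
- Convergence of SLAG cycles to a smooth limit of multiplicity one is smooth (Allard). In particular, a SLAG cycle is smooth wherever a tangent cone is a plane of multiplicity one.

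We also use the facts that the singular set of a SLAG 3-cycle has dimension at most one [17], and that a 2-cycle calibrated by a Kähler form is a sum of holomorphic curves [18]. The letter $K$ stands for positive constants.

## 3. Lecture 2: One eighth of a fivebrane

Let $O=\{x_i>0\}$ and $\tau=x_1x_2x_3$. We seek the part of $L$ in $W$ as a graph $y=\nabla u(x)$ over a subset of $O$. If $e_1,e_2,e_3$ are the elementary symmetric functions of the eigenvalues of $D^2u$, then on such a graph

$$\Omega=\big[(1-e_2)+i(e_1-e_3)\big]\,d^3x .\tag{8}$$

We want $e_2=1$, with $u=1$ on $\partial O$ and $u=|\nabla u|=0$ on a free boundary. We reach this problem through smooth approximations.

For $k\ge2$, choose a smooth uniformly convex domain $D_k$ whose closure lies in the cube $(0,2k)^3$. We take it to have all the symmetries of the cube and to be within Hausdorff distance $1/k$ of it. Let $f_k$ be a smooth non-decreasing function equal to $k^{-6}$ on $(-\infty,0]$ and to $1$ on $[1/k,\infty)$. The problem

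$$e_2(D^2u_k)=f_k(u_k),\quad \Delta u_k>0\ \text{ in }D_k,\qquad u_k=1\ \text{ on }\partial D_k\tag{9}$$

has a unique solution, smooth up to the boundary. This is the theorem of Caffarelli, Nirenberg and Spruck for uniformly convex domains, in the form that allows a positive right hand side non-decreasing in $u$ [19]. By uniqueness, $u_k$ has the symmetries of the cube. The operator

$$\mathcal D=(\Delta u_k\,\delta_{ij}-\partial_i\partial_ju_k)\,\partial_i\partial_j$$

is elliptic, and $\mathcal Du_k=2f_k$, $\ \mathcal D\,\partial_iu_k=f_k'\,\partial_iu_k$.

We need four estimates:

$$-1/k\le u_k\le1,\tag{10a}$$

$$1-u_k\le4\sqrt\tau,\tag{10b}$$

$$\partial_iu_k\le0\quad\text{where }x_i\le k,\tag{10c}$$

$$-(x-a)\cdot\nabla u_k\le2(1-u_k)\quad\text{for every }a\in D_k.\tag{10d}$$

The upper bound in (10a) holds because $u_k$ is subharmonic. For the lower bounds we use comparison: at an interior maximum of $w-u_k$, if $e_1(D^2w)$ and $e_2(D^2w)$ are positive, then $e_2(D^2w)\le f_k(u_k)$. The function

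$$w=\frac{|x-(k,k,k)|^2-3k^2}{3k^3}$$

lies in $[-1/k,0]$ and has $e_2=\frac43k^{-6}$. So $w-u_k$ has no positive maximum, which proves (10a).

For (10b) take $w=1-F(\tau)$ on $0<\tau\le1$, where $F(0)=0$ and $\tau F'^2=3-2\tau^{1/3}$, with $F'>0$. Then $2\sqrt\tau\le F\le4\sqrt\tau$. Also $F''<0$, so $\Delta w>0$, and

$$e_2(D^2w)=-(\tau F'^2)'\,|x|^2=\tfrac23\,\tau^{-2/3}|x|^2\ge2 .$$

Since $w\le u_k$ on $\partial D_k$ and on $\{\tau=1\}$, we get $w\le u_k$ for $\tau\le1$. For $\tau\ge1$, (10b) follows from (10a).

Estimate (10c) is the maximum principle for $\mathcal D-f_k'$ on half of $D_k$. Indeed, $\partial_iu_k$ vanishes on $x_i=k$, while on $\partial D_k$ the gradient points along the outward normal. Finally, the function $\beta=2(1-u_k)+(x-a)\cdot\nabla u_k$ is non-negative on $\partial D_k$ by convexity of $D_k$, and

$$\mathcal D\beta=f_k'\,(x-a)\cdot\nabla u_k\le f_k'\,\beta .$$

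This gives (10d).

Taking $a=x/2$ in (10d) and using (10c), we bound $\nabla u_k$ on compact subsets of $O$. A subsequence therefore converges locally uniformly to a function $u$ with $0\le u\le1$. By (10b), $u$ extends continuously with value $1$ on $\partial O$, and the open set $U=\{x\in O:u>0\}$ is not empty. On compact subsets of $U$ the equation is eventually $e_2=1$. Warren and Yuan [20] bound the Hessian of a solution of this equation in three dimensions, in the interior, in terms of its gradient. With the Evans–Krylov theorem, this makes the convergence smooth on $U$.

We now take the limit of the graphs $\Gamma_k=\{y=\nabla u_k\}$. Newton's inequalities give $e_3\le e_1e_2/9<e_1$. By (8), on $\Gamma_k$ we then have

$$\Omega=e^{i\Theta}{\rm vol},\qquad 0<\Theta\le\pi/2,\qquad \mu_k\equiv\cos\Theta\,{\rm vol}=(1-f_k)\,d^3x.\tag{11}$$

We close $\Gamma_k$ up by attaching the collar

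$$A_k=\{(x,t\nu):x\in\partial D_k,\ t\ge|\nabla u_k(x)|\},$$

where $\nu$ is the outward unit normal. The result is a cycle $T_k=\Gamma_k+A_k$, whose part in $|z|<k$ lies in $W$.

Let $\pi_k$ be the nearest-point projection onto $\overline D_k$. Then $A_k$ is the image of a subset of $\mathbb E^3\setminus D_k$ under the 1-Lipschitz map $\xi\mapsto(\pi_k\xi,\ \xi-\pi_k\xi)$. These maps converge locally uniformly to the parametrization of $N$, in which $\pi_k$ is replaced by the projection $\pi_\infty$ onto $\overline O$.

Their derivatives converge strongly in $L^2_{\rm loc}$. To see this, note that $D\pi_k$ is symmetric with eigenvalues in $[0,1]$, so that

$$|D\pi_k|^2\le{\rm tr}\,D\pi_k\rightharpoonup{\rm tr}\,D\pi_\infty=|D\pi_\infty|^2 .$$

Along a subsequence, then, $A_k\to\theta N$ for a function $0\le\theta\le1$ that vanishes on $P_0^+$.

Next we bound the volume of $\Gamma_k$. Let $a$ be an interior point of $W$ and $h=a\cdot z$, so that $h\ge|z|/K$ on $W$. For $R<k/K$, apply Stokes' theorem to $\min(h-R,0)\,\iota_a\Phi$ on the part of $T_k$ in $|z|<k$. This shows that $dh\wedge\iota_a\Phi$ integrates to zero over the portion where $h<R$. The collar contributes at most $KR^3$ in absolute value.

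A tangent plane of $\Gamma_k$ becomes calibrated on multiplication by $e^{i(\pi/2-\Theta)/3}$, and $\pi/2-\Theta\le2\cos\Theta$. Hence (7) and (11) give

$$dh\wedge\iota_a\Phi\ge|a^\top|^2\,{\rm vol}-K\,d^3x\qquad\text{on }\Gamma_k .$$

Summing over six linearly independent choices of $a$, we obtain

$$\|T_k\|(B_R)\le KR^3\qquad(R<k/K).\tag{12}$$

So a subsequence converges to an integral cycle $T$ supported in $W$, and $\Gamma_k\to\Gamma=T-\theta N$. Letting $a\to0$ in (10d) shows that

$$\sum_ix_i|y_i|\le\min\big(2,\,8\sqrt\tau\big)\qquad\text{on the support of }T.\tag{13}$$

It remains to see where $\Gamma$ fails to be calibrated. The measure $\mu_k$ is supported where $u_k\le1/k$, and there $\tau\ge1/64$ by (10b). Put $v=(1/k-u_k)_+\le2/k$. For a cut-off function $\eta\ge0$ in $O$,

$$\int_{u_k<1/k}\eta\,|\nabla u_k|^2=\int v\,(\eta\,\Delta u_k+\nabla\eta\cdot\nabla u_k)\le K/k .$$

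A limit $\mu$ of the $\mu_k$ is therefore supported in $P_0^+\cap\{\tau\ge1/64\}$, and is bounded by the volume measure of $P_0$.

From $1\le\sin\Theta+\cos\Theta$ we deduce the relations between measures

$$\|\Gamma\|\le\Phi|_\Gamma+\mu,\qquad {\rm Re}\,\Omega|_\Gamma=\mu .$$

Thus $\Gamma$ is calibrated away from $P_0$. It has no mass on $P_1,P_2,P_3$, where $\Phi$ vanishes. On $P_0$ its multiplicity is the density of $\mu$.

Let $E$ be the part of $T$ on the mirrors. We have shown that *its multiplicity lies between 0 and 1, and vanishes on $P_0$ where $\tau<1/64$.* Define $M$ by

$$T=M+E-Q_0^+ .\tag{14}$$

By (6), $M$ is the sum of the calibrated part of $\Gamma$ and of $\theta(Q_1^++Q_2^++Q_3^+)+(1-\theta)Q_0^+$. So $M$ is calibrated and integer rectifiable, and its boundary lies in the mirrors. Over $U$ it is the smooth graph of $\nabla u$, with multiplicity one.

We now reflect. The part of $E$ on $P_j$ is fixed by $r_j$, so it cancels from an alternating sum:

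$$L\equiv\sum_{g\in G}\chi(g)\,gM=\sum_{g\in G}\chi(g)\,gT+Q_0 .\tag{15}$$

The first expression is calibrated and the second has no boundary. Hence $L$ is a SLAG cycle, and $M$ is its part in $W$. Its support is invariant under $G$ and under permutations of the $z_i$.

## 4. Lecture 3: Finding the brane

Let a prime denote a subsequential limit under maps $z\mapsto(z-p_l)/\lambda_l$. By (12) and monotonicity, $L$ has mass at most $Kr^3$ in every ball of radius $r$. So these limits exist for all the currents in (14) and (15).

The limit $T'$ is an integral cycle and $M'$ is calibrated. The limit $E'$ lies on the limiting mirrors, with multiplicity between 0 and 1, and $M'$ has no mass there. Thus $M'$ is obtained from $T'+(Q_0^+)'$ by discarding what lies on the mirrors. If $p_l=p\in W$ and $\lambda_l\to0$, then $L'$ is a tangent cone and $M'$ is its part in $W'$.

**Large scales.** By (13), $T$ lies within bounded distance of $N$. The map $\xi=x+y$ is therefore proper on its support, and takes $T$ to $\kappa\,\mathbb E^3$ for some integer $\kappa$. If $\lambda_l\to\infty$, then $T'$ is supported in $N'$, on which $\xi$ is a bi-Lipschitz coordinate. It follows that $T'=\kappa N'$. For $p_l=0$ this says

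$$M'=\kappa\,(Q_1^++Q_2^++Q_3^+)+(1-\kappa)\,Q_0^+ .\tag{16}$$

As $M'$ is calibrated, $\kappa$ is 0 or 1. If $\kappa=0$, then $L$ has density one at infinity and is a plane parallel to $Q_0$. This is impossible, because $L$ contains a graph over $U$. So $\kappa=1$, and

$$L'=(Q_1+Q_2+Q_3)'\qquad\text{for all }p_l\text{, whenever }\lambda_l\to\infty .\tag{17}$$

This includes (A).

**The origin.** Let $L'$ be a tangent cone at $0$, and put $q=x_2x_3+y_2y_3$. The Hessian of $q$ is traceless and commutes with $J$, so its trace on any Lagrangian plane vanishes. Use the field $\eta(|z|)(q\nabla x_1-x_1\nabla q)$ in the first variation formula. Since $z$ is tangent to the cone, the result is

$$\int\frac{\eta'(|z|)}{|z|}\,x_1q\;d\|L'\|=0 .$$

Now $x_1q$ is the sum of two of the non-negative monomials (5). By this identity and its cyclic images, all four monomials vanish on $L'$.

Their common zero set is the union of the $Q_j$ and the complex hyperplanes $z_i=0$, and the latter carry no mass. So $T'$ is supported in $N$ and is a multiple of $N$. The multiple is zero, because $E$ vanishes on $P_0$ near the origin. Hence $M'=Q_0^+$, and *the tangent cone of $L$ at the origin is $Q_0$, with multiplicity one.*

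**A maximum principle.** We do not yet know that $L$ is smooth, so we need a substitute for the strong maximum principle. It is an adaptation of the propagation argument of Hopf and Bony [21]. Let $\Sigma$ be a SLAG cycle in an open set, and consider either of two situations:

(a) $\varphi$ is a linear function, non-negative on $\Sigma$, and $Y=\nabla\varphi$.

(b) $\Sigma$ is $M$ in the interior of $W$, $\varphi=u(x)$, and $Y=\sum y_i\,\partial/\partial x_i$.

We claim that *the zero set $\mathcal Z$ of $\varphi$ in the support of $\Sigma$ is invariant under the flow of $JY$, for as long as the flow stays in the open set.*

In both cases, for a $C^1$ function $\gamma(z,t)$ with compact support in $z$, evaluated at $t=\varphi$, and for a smooth field $V$,

$$\int\Big[(\nabla_z\gamma+\partial_t\gamma\;Y)\cdot V^\top+\gamma\,{\rm div}_\Sigma V\Big]\,d\|\Sigma\|=0.\tag{18}$$

In case (a) this is stationarity. In case (b), integrate $d(\gamma(z,u_k)\,\iota_V\Phi)$ over $\Gamma_k$, where $du_k=y\cdot dx$. Then pass to the limit and use (7).

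In both cases we also have, locally and for every SLAG plane $\Pi$,

$$|{\rm div}_\Pi Y|\le K|Y^\top| .\tag{19}$$

This is trivial in case (a). In case (b), $\Pi$ is spanned by vectors $e^{i\alpha_j}v_j$, where the $v_j$ are real and orthonormal and $\sum\alpha_j=\pi/2$. Then

$${\rm div}_\Pi Y=\tfrac12\sum\sin2\alpha_j=2\prod\cos\alpha_j,\qquad |Y^\top|\ge|y|\,\Big|\prod\cos\alpha_j\Big| .$$

The Bony–Brezis theorem [21] says that a closed set is invariant under a Lipschitz flow if the vector field is orthogonal to all its exterior normals. So it is enough to show that $\nabla\psi\cdot JY=0$ at any point $p$ where a smooth function $\psi$ has a local maximum on $\mathcal Z$.

Suppose not. We may assume that $\psi(p)=0$, and that $\psi<0$ on the rest of $\mathcal Z$ in a small closed ball $B$ about $p$. On a Lagrangian plane,

$$|\nabla\psi\cdot JY|\le|\nabla\psi^\top||Y|+|\nabla\psi||Y^\top| ,$$

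so $|\nabla\psi^\top|^2+|Y^\top|$ has a positive lower bound in $B$. Put $b=e^{\Lambda\psi}-1$. With $K$ as in (19) and $\Lambda$ fixed large enough, there are positive constants for which

$${\rm div}_\Pi\nabla b-K|\nabla b|\ge c_1-K_1|Y^\top| .$$

Now set $w=\varphi-\delta b$ and $V=Y-\delta\nabla b$. Use (19) and $|Y^\top|\le|V^\top|+\delta|\nabla b|$. For small $\delta>0$ they give

$${\rm div}_\Pi V\le K_2|V^\top|-c_2,\qquad c_2>0 .$$

For small $\delta$ we also have $w>0$ where the support of $\Sigma$ meets $\partial B$, while $w(p)=0$. Let $w_0\le0$ be the minimum of $w$ on the support in $B$, and put $v=(w_0+\epsilon-w)_+$. For small $\epsilon$ we may take $\gamma=v^2$ in (18), cut off outside $B$. This gives

$$0=\int\big(-2v|V^\top|^2+v^2\,{\rm div}_\Sigma V\big)\le\int v^2\big(K_2^2\epsilon/8-c_2\big)<0 .$$

This contradiction proves the claim.

**The interior of $W$.** In case (b) the flow multiplies $y$ by $e^t$ and leaves $x$ fixed. By (13), $\mathcal Z$ must be empty. So in the interior of $W$ the support of $M$ lies over $U$, where we already know that it is smooth.

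**The walls of $W$.** Let $p$ be a point of the support of $M$ on $\partial W$. We exclude three possibilities in turn.

First suppose that $p$ is on no mirror. If $x_1(p)=0$, case (a) shows that the line through $p$ in the $y_1$ direction stays in the support until it meets a mirror. It must meet one, since it leaves $W$. It cannot meet $P_2$ or $P_3$, which contain this direction. So it meets $P_0$ or $P_1$, and $p$ lies in $Q_1$ or $Q_0$. If $y_1(p)=0$, the same argument puts $p$ in $Q_2$ or $Q_3$.

In every case $p$ lies in the open octant of some $Q_j^+$. Applying (a) to the three coordinates that vanish on $Q_j$, we find that the whole octant is in the support of $M$. Then all of $Q_j$ is in the support of $L$. For $j\ge1$ this contradicts the tangent cone at the origin, and for $j=0$ it contradicts (A).

Next suppose that $p$ lies in an open two-dimensional face of some $P_j^+$. It is on only one mirror, so $L=M-r_jM$ near $p$. The coordinate of $P_j$ that vanishes at $p$ is even under $r_j$, and so does not change sign on $L$ near $p$. By (a), its zero set extends in the conjugate direction into one of the open octants just excluded.

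Finally suppose that $p$ is on the positive $x_1$-axis. Near $p$ the current $E$ lies in $P_1$ alone, so $M-r_1M$ is a SLAG cycle there. On it $y_2\le0$. By (a), the zero set of $y_2$ extends in the $x_2$ direction into an open face of $P_0^+$, which has also been excluded.

We conclude that *$M$ meets $\partial W$ only in the open octants of the mirrors, on the $y$-axes, and at the origin.*

## 5. Lecture 4: Smoothness and the far field

The interior of $W$ and the origin have been dealt with. Two kinds of point remain.

**Points in the open octant of a mirror.** Let $L'$ be a tangent cone at such a point of $P_j$. Let $t_1,t_2,t_3$ be the coordinates of $Q_j$, with signs chosen to be non-negative on $W$, and let $t=\sum t_i$. On $L'$ the $t_i$ all have the same sign, so $v=t_i/t$ is bounded off $P_j$.

Use the field $\eta(|z|)\,v\,(t\nabla t_i-t_i\nabla t)$ in the first variation formula. This is permitted after a cut-off near $P_j$, since the field is $O(|t|)$ and $L'$ has no mass on $P_j$. Because $z\cdot\nabla v=0$, the result is

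$$\int\eta\,t^2\,|\nabla v^\top|^2\,d\|L'\|=0 .$$

So the direction $\nu\in Q_j$ of the normal component of $z$ is locally constant on the regular part of $L'$ off $P_j$.

A Lagrangian plane in $P_j\oplus\mathbb R\nu$ contains $H_\nu=P_j\cap(J\nu)^\perp$. If it is calibrated, it must be $H_\nu\oplus\mathbb R\nu$. As $L'$ is a cone, each component of its regular part lies in one such plane, by analyticity. The singular set is too small to disconnect a 3-plane. Hence $L'$ is a finite sum of these planes, and

$$M'=\sum_\nu m_\nu\,(H_\nu\oplus\mathbb R_+\nu),\qquad t_i(\nu)\ge0,$$

with positive integers $m_\nu$.

By (14), $\partial M'=-\partial E'$. The multiplicity of $E'$ at $z\in P_j$ is therefore

$${\rm const}\pm\sum_\nu m_\nu\,\mathbf 1_{\{z\cdot J\nu>0\}} ,$$

where, by continuity of the orientation in $\nu$, the sign is common to all terms. At $z=J\nabla t$ all the indicator functions equal 1, and at $-z$ they all vanish. The multiplicity of $E'$ lies between 0 and 1, so $\sum m_\nu\le1$. Thus $L'$ is a single plane.

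**Points on a $y$-axis.** Let $p$ be on the negative $y_1$-axis. From (13) we have

$$x_1y_1^2\le64\,x_2x_3 ,$$

so the blow-ups at $p$ lie in $\{x_1=0\}$. The $y_1$ direction is then tangent to $L'$. So $L'$ is the product of this line with a cone that is holomorphic in $x_2+ix_3$ and $y_2-iy_3$, that is, with a sum of complex lines.

By (5), $x_2y_3\le0$ near $p$. This leaves only the planes

$$\Pi_s=\{x_1=0,\ y_2=-s\,x_3,\ y_3=-s\,x_2\},\qquad 0\le s\le\infty,$$

where $\Pi_\infty=Q_0$. Let $m_s$ be their multiplicities.

The linear map $z\mapsto(y_1,\ x_2-y_3,\ x_3-y_2)$ is proper on the support of $T'$. It takes each $\Pi_s\cap W'$ bijectively to the same quarter of $\mathbb E^3$, with the same orientation. It collapses $E'$, which lies in $P_2\cup P_3$. By (14), it therefore takes the cycle $T'$ to $\sum m_s-1$ times a quarter space. This is a cycle only if $\sum m_s=1$, so again $L'$ is a single plane.

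Every point of $L$ now has a tangent cone that is a plane of multiplicity one. By Allard's theorem, *$L$ is a smooth, properly embedded SLAG submanifold.*

**Connectedness.** By (A), each component of $L$ is asymptotic to a sum of some of $Q_1,Q_2,Q_3$, and no plane is used twice. If $L$ were disconnected, some component would have density one at infinity and would be a plane parallel to one of them. By symmetry $L$ would consist of three such planes. This contradicts the fact that its tangent plane at the origin is $Q_0$.

**The far field.** Apply (17) with $\lambda_l=\rho(p_l)$, together with Allard's theorem. For $\rho$ large, $L$ consists of three graphs. Their slopes, and all scale-invariant derivatives of the slopes, tend to zero as $\rho\to\infty$.

On the graph over $Q_1$ we have $\sigma=(y_1,x_2,x_3)$ and $\mathbf X=(-x_1,y_2,y_3)$. The part over the open octant $Q_1^+$ lies in the interior of $W$, and there

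$$\mathbf X=\nabla S,\qquad S=u-x_1y_1 .$$

The function $S$ is bounded, by (13).

Its boundary values follow from symmetry. Points of the graph over the face $\sigma_1=0$ are fixed by $r_0$, so they lie in $P_0$. The current $M$ has boundary at these points, whereas it has none over $U$. Hence $u=0$ and $S=0$ there. Points over the other two faces lie in $P_2$ or $P_3$, so $x_1=0$ and $S=1$.

The same boundary values are taken on this octant, where $\sigma_1<0$, by the harmonic function

$$S_0=1+\frac2\pi\arctan\frac{\sigma_2\sigma_3}{\sigma_1|\sigma|}.$$

Its gradient is the leading term of (3), with $c=2/\pi$. Odd reflections extend $S-S_0$ to a bounded smooth function on the whole region of large $\rho$ in $Q_1$, with gradient $\mathbf X-\nabla S_0$.

By (2), $S$ obeys $\nabla^2S=\det{\rm Hess}\,S$. This can be read as a linear elliptic equation for $S$ whose coefficients tend to those of the Laplacian. Rescale $\sigma$ by $\rho$ about any sequence of points with $\rho\to\infty$, leaving the values of $S$ unchanged. By interior estimates, $S-S_0$ converges smoothly along a subsequence to a bounded harmonic function on the complement of at most two lines. Lines are removable for bounded harmonic functions, so the limit is constant. Hence $\rho\,|\mathbf X-\nabla S_0|\to0$, which proves (B).

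**The necks.** Translate $L$ so that a point receding to $\pm\infty$ on the $x_3$-axis stays at the origin. By (13), any limit lies in $\{y_3=0\}$. It is therefore the product of the $x_3$-axis with a cycle $\mathcal C$ that is holomorphic in

$$\zeta=x_2+iy_1,\qquad Z=x_1-iy_2 .$$

By (B), outside a compact set $\mathcal C$ consists of two graphs of multiplicity one. On the first, (3) gives $\zeta Z\to\pm c$ at infinity. The same holds on the second, because the symmetry $z_1\leftrightarrow z_2$ exchanges $\zeta$ with $\bar Z$.

By the maximum principle $\zeta Z=\pm c$ on all of $\mathcal C$. So $\mathcal C$ is this smooth conic, with multiplicity one, and the convergence is smooth by Allard's theorem. This is (C), and the theorem is proved.

## 6. Epilogue: Derrick's theorem

The array (1) is thus the $c\to0$ limit of a family of single smooth supersymmetric fivebranes. Along each of the six half-lines one finds the two-brane lump $\zeta Z=\pm c$. On the first brane, the far field (3) has the form of a magnetic field whose currents enter along one axis and leave along the other. At the centre, $L$ is tangent to the fourth brane $Q_0$, which is compatible with the supersymmetry but absent at infinity.

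As a soliton on the first brane, $L$ has infinite energy. It is natural to hope for finite energy with a curved target space, since Derrick's scaling argument [22] does not apply term by term to a brane action [1,23]. For a product background and globally defined fields, however, its conclusion survives.

Let $X$ be a smooth static solution on $\mathbb E^p$, with values in any Riemannian target. Let $m$ be the induced metric and $v=\sqrt{\det m}$, and suppose that the energy $\int(v-1)$ is finite. The equations of motion make the tensor

$$t^{ab}=v\,m^{ab}-\delta^{ab}$$

divergence free. The eigenvalues of $m$ lie in $[1,v^2]$, so those of $t$ are bounded in modulus by $v-1$. Testing against $\eta(|\sigma|/R)\,\sigma$ and letting $R\to\infty$ therefore gives $\int{\rm tr}\,t=0$. But the inequality of arithmetic and geometric means gives

$${\rm tr}\,t\ge p\,\big(v^{1-2/p}-1\big).$$

For $p\ge3$ this forces $v\equiv1$, so $X$ is constant. Smooth static scalar solitons beyond field theory must therefore have infinite energy, fail to be global graphs, or live in a background that is not a product.

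Several questions are not settled here. We have not proved that $L$ is unique, nor constructed solutions with unequal necks or with a fourth asymptotic brane. The reflections also depend on the branes being orthogonal, so intersections at other angles will need a further idea.
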